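\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\M}{\mathcal{M}_\varepsilon}
\newcommand{\Om}{\Omega_t^\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\mdv}{\partial_v^\bullet}
\newcommand{\mdu}{\partial_u^\bullet}

\begin{document}

\title[Compressible fluids in a moving thin domain]{Thin-film limit of the compressible Navier--Stokes equations in a moving thin domain for finite-energy data}
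\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the isentropic compressible Navier--Stokes equations, with adiabatic exponent $\gamma>3/2$ and perfect slip, in a thin shell around a closed surface whose motion is given.
We determine the limit of weak solutions as the thickness vanishes, on any finite time interval and for arbitrary finite-energy data, without assuming that a reduced problem has a strong solution.
The limit is a weak solution of a system on the surface for the velocity, the distribution of the density across the film, and a normal strain rate given by an algebraic equation.
The densities converge strongly if and only if the initial densities do, and then the limit is a weak solution of the compressible Navier--Stokes equations on the moving surface.
An example shows that these classical equations give the wrong limit for stratified data.
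\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

\subsection{Problem settings and main results}
Fix $T\in(0,\infty)$ and a smooth family $\Gamma_t$, $t\in[0,T]$, of closed connected surfaces embedded in $\R^3$, with unit outward normal $\nu$ and normal velocity $V_\Gamma$.
Put $S_T:=\bigcup_{0<t<T}\Gamma_t\times\{t\}$.
Given $g_0,g_1\in C^\infty(\overline{S_T})$ with $g:=g_1-g_0>0$ and a small $\e>0$, the fluid occupies
\[
\Om:=\{y+r\nu(y,t)\mid y\in\Gamma_t,\ \e g_0(y,t)<r<\e g_1(y,t)\},\qquad Q_T^\e:=\bigcup_{0<t<T}\Om\times\{t\}.
\]
The unit outward normal and the normal velocity of $\partial\Om$ are denoted by $\nu^\e$ and $V^\e$.
The density $\rho^\e$ and the velocity $u^\e$ obey
\begin{equation}\label{E:CNS}
\left\{
\begin{aligned}
&\partial_t\rho^\e+\dv(\rho^\e u^\e)=0&&\text{in }Q_T^\e,\\
&\partial_t(\rho^\e u^\e)+\dv(\rho^\e u^\e\otimes u^\e)+\nabla p(\rho^\e)=\dv\bS(Du^\e)&&\text{in }Q_T^\e,\\
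&u^\e\cdot\nu^\e=V^\e,\quad[\bS(Du^\e)\nu^\e]\times\nu^\e=0&&\text{on }\partial\Om,\\
&(\rho^\e,\rho^\e u^\e)|_{t=0}=(\rho_0^\e,\rho_0^\e u_0^\e)&&\text{in }\Omega_0^\e.
\end{aligned}
\right.
\end{equation}
Here $Du$ is the symmetric part of $\nabla u$, and throughout the paper
\[
p(\xi)=\xi^\gamma,\quad\gamma>\tfrac32,\qquad\bS(D)=2\mu D+\lambda(\tr D)I,\quad\mu>0,\quad2\mu+3\lambda\geq0.
\]
We set $\kappa:=2\mu+\lambda>0$.

We ask what happens to weak solutions of \eqref{E:CNS} as $\e\to0$.
The known two-dimensional limits for Newtonian compressible fluids rest on the relative energy method (see Section \ref{SS:Lit}).
They require well-prepared data and are valid only while the reduced system has a strong solution.
To our knowledge, the question has remained open without these assumptions, even for a flat layer at rest.
We answer it by adapting an idea that Miura \cite{Miu26} used for the parabolic $p$-Laplace equation: the limit of a normal derivative is kept as an extra unknown and is determined by an algebraic equation.

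For a function $f$ on $\Om$, let
\[
\M f(y):=\frac1{\e g}\int_{\e g_0}^{\e g_1}f(y+r\nu)\,dr,\qquad y\in\Gamma_t.
\]
Conversely, $\bar\eta$ is the extension of a function $\eta$ on $\Gamma_t$ that is constant along normals.
We write $P=I-\nu\otimes\nu$ and $D_\Gamma v=\frac12P(\nabla_\Gamma v+(\nabla_\Gamma v)^{\mathrm T})P$.
If $v=V_\Gamma\nu+w$ with $w$ tangential, then $\mdv=\partial^\circ+w\cdot\nabla_\Gamma$ is the derivative along $v$, where $\partial^\circ$ is the normal time derivative.

The limit problem has three unknowns: a velocity $v$ with $v\cdot\nu=V_\Gamma$, a family of probability measures $\vartheta_{y,t}$ on $[0,\infty)$, and a function $\zeta(y,t,\xi)$.
With the notation
\[
\av{b}(y,t):=\int_{[0,\infty)}b\,d\vartheta_{y,t}(\xi),\qquad\rho:=\av{\xi},
\]
it consists of the following equations on $S_T$:
\begin{equation}\label{E:Lim}
\left\{
\begin{aligned}
&\mdv(g\av b)+g\av b\dv_\Gamma v=g\av{(b-\xi b')(\dv_\Gamma v+\zeta)}\quad\text{for all }b=b(\xi),\\
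&g\rho P\mdv v+g\nabla_\Gamma\av p=2\mu P\dv_\Gamma(gD_\Gamma v)-2\mu\av\zeta\nabla_\Gamma g+\lambda g\nabla_\Gamma(\dv_\Gamma v+\av\zeta),\\
&\kappa\zeta-p(\xi)=\kappa g^{-1}\mdv g-\av p.
\end{aligned}
\right.
\end{equation}
When $\vartheta$ is the Dirac mass $\delta_\rho$, this becomes the surface Navier--Stokes system
\begin{equation}\label{E:SNS}
\left\{
\begin{aligned}
&\mdv(g\rho)+g\rho\dv_\Gamma v=0,\qquad\zeta=g^{-1}\mdv g,\\
&g\rho P\mdv v+g\nabla_\Gamma p(\rho)=2\mu P\dv_\Gamma(gD_\Gamma v)-2\mu\zeta\nabla_\Gamma g+\lambda g\nabla_\Gamma(\dv_\Gamma v+\zeta).
\end{aligned}
\right.
\end{equation}
All weak solutions in this paper are renormalized and satisfy an energy inequality, see Definitions \ref{D:Thin} and \ref{D:Lim}.
The data of \eqref{E:Lim} are a family of measures $\vartheta^0$ on $\Gamma_0$, with averages $\av\cdot_0$ and mean $\rho_0:=\av\xi_0$, a momentum $m_0$, and an energy $\mathcal E_0$.

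\begin{theorem}\label{T:Main}
For a sequence $\e\to0$, let $(\rho^\e,u^\e)$ be weak solutions to \eqref{E:CNS}.
Suppose that, for some $c_0>0$,
\begin{equation}\label{E:Data}
\frac1\e\int_{\Omega_0^\e}\rho_0^\e\,dx\geq\frac1{c_0},\qquad\frac1\e\int_{\Omega_0^\e}\bigl(\rho_0^\e|u_0^\e|^2+p(\rho_0^\e)\bigr)\,dx\leq c_0.
\end{equation}
Then there exist a subsequence and a weak solution $(\vartheta,v,\zeta)$ to \eqref{E:Lim}, whose data are the limits \eqref{E:LimData} of the initial data, such that
\begin{itemize}
\item[(i)] $\M u^\e\to v$ weakly in $L^2(0,T;H^1(\Gamma_t))$ and $\e^{-1}\int_{Q_T^\e}\rho^\e|u^\e-\bar v|^2\to0$,
\item[(ii)] $\M b(\rho^\e)\to\av b$ weakly in $L^1(S_T)$ if $b$ is continuous and $|b|\leq c(1+\xi^\gamma)$,
\item[(iii)] $\M[b(\rho^\e)\dv u^\e]\to\av{b\,(\dv_\Gamma v+\zeta)}$ weakly in $L^2(S_T)$ if $b$ is continuous and constant for large $\xi$.
\end{itemize}
\end{theorem}

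The next theorem says exactly when $\vartheta$ is a Dirac mass.

\begin{theorem}\label{T:Dirac}
Along the subsequence of Theorem \ref{T:Main}, the following are equivalent:
\begin{itemize}
\item[(a)] $\e^{-1}\int_{\Omega_0^\e}|\rho_0^\e-\bar\rho_0|\to0$,
\item[(b)] $\vartheta=\delta_\rho$ a.e.\ on $S_T$,
\item[(c)] $\e^{-1}\int_{Q_T^\e}|\rho^\e-\bar\rho|^q\to0$ for all $1\leq q<\frac43\gamma-\frac12$.
\end{itemize}
If they hold, then $(\rho,v)$ is a weak solution to \eqref{E:SNS} on the whole interval $(0,T)$.
\end{theorem}

Vacuum is allowed, and nothing beyond \eqref{E:Data} is asked of the initial velocities.
The proofs of both theorems apply unchanged in the ambient space $\mathbb T^2\times\R$ with $\Gamma_t=\mathbb T^2\times\{0\}$, so they cover the flat periodic layer.
We also obtain global weak solutions on a moving surface.

\begin{theorem}\label{T:Exist}
Let $0\leq\rho_0\in L^\gamma(\Gamma_0)$, $\rho_0\not\equiv0$, and let $w_0$ be a tangential field with $\rho_0|w_0|^2\in L^1(\Gamma_0)$.
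Then \eqref{E:SNS} has a weak solution on $(0,T)$ with data $\rho_0$, $m_0=\rho_0(V_\Gamma\nu+w_0)$, and
\begin{equation}\label{E:E0}
\mathcal E_0=\int_{\Gamma_0}g\Bigl(\frac12\rho_0|w_0|^2+\frac{p(\rho_0)}{\gamma-1}\Bigr).
\end{equation}
\end{theorem}

Condition (a) cannot be dropped from the last assertion of Theorem \ref{T:Dirac}.
In Proposition \ref{P:Example} we give smooth data whose averages are a state of rest, and for which every limit velocity is nonzero.

\subsection{Physical interpretation of the limit problem}
Think of the film as a stack of layers.
The measure $\vartheta_{y,t}$ gives the fraction of the thickness filled by layers of each density $\xi$.
Shear viscosity forces all layers to share the velocity $v$, but each layer thickens at its own rate $\zeta(\xi)$.
The normal stress in a layer is $\kappa\zeta(\xi)+\lambda\dv_\Gamma v-p(\xi)$.
The third equation of \eqref{E:Lim} says that this stress is the same in all layers and that the stack fills the gap between the walls, that is, $\av\zeta=g^{-1}\mdv g$.

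If $\vartheta=\sum_i\alpha_i\delta_{\rho_i}$ with smooth $\alpha_i$ and smooth distinct $\rho_i$, then the first equation reads
\[
\mdv(g\alpha_i\rho_i)+g\alpha_i\rho_i\dv_\Gamma v=0,\qquad\kappa\,\mdv\alpha_i=\alpha_i\bigl(p(\rho_i)-\av p\bigr).
\]
This is a one-velocity model of Baer--Nunziato type.
Pressure differences across the film relax on a time scale that does not shrink with the thickness, which is why they survive in the limit.
For a single layer and $g\equiv1$, the viscous term of \eqref{E:SNS} is the tangential divergence of the Boussinesq--Scriven stress $2\mu D_\Gamma v+\lambda(\dv_\Gamma v)P$.

\subsection{Literature overview}\label{SS:Lit}
The theory of weak solutions goes back to Lions \cite{Lio98} and, for $\gamma>3/2$, to Feireisl, Novotn\'y, and Petzeltov\'a \cite{FNP01}.
Moving domains with slip were treated in \cite{FKNNS13,KNP20}, and we work in the range of $\gamma$ of these papers.
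We do not address the smaller exponents recently reached on the torus in \cite{HPZ26}.

Dimension reduction for compressible flow in straight channels was studied by Vod\'ak \cite{Vod10} and by Bella, Feireisl, and Novotn\'y \cite{BFN14}.
The work closest to ours is that of Maltese and Novotn\'y \cite{MalNov14}.
They proved that weak solutions in a flat layer converge to a strong solution of the two-dimensional system during its lifespan.
The relative energy method of \cite{BFN14,MalNov14} has since been extended to nozzles \cite{BFLN16}, product manifolds \cite{Li17}, heat-conducting fluids \cite{BKM17,DCNP16}, and density-dependent viscosities \cite{CagMac20}.
In each case the limit is a strong solution.
Andr\'a\v{s}ik and Vod\'ak \cite{AndVod18,AndVod19} treated straight and curved domains for nonlinearly viscous fluids, where the stress law gives much more control of the velocity gradient than it does here.

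Koba \cite{Kob18} derived compressible fluid equations on an evolving surface from a variational principle.
For incompressible fluids, Miura gave a formal thin-film limit around a moving surface \cite{Miu18} and a rigorous one around a fixed surface \cite{Miu20}.
Our domains and their parametrization are those of \cite{Miu26}.

Equations for Young measures like the first one in \eqref{E:Lim} are known from the study of density oscillations in a fixed domain.
See Serre \cite{Ser91}, Hillairet \cite{Hil07}, Plotnikov and Soko\l owski \cite{PloSok12}, and, for two fluids, Burtea and Zatorska \cite{BurZat26}.
Averaged two-velocity models for two thin layers were derived by asymptotic analysis in \cite{SSL25}.

\subsection{Organization of the paper}
Section \ref{S:Outline} describes the method, and Section \ref{S:Prelim} sets up coordinates.
The energy estimate is proved in Section \ref{S:Thin}.
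In Section \ref{S:Unfold} we transfer the equations to a fixed ball and estimate the pressure.
The main theorems are proved in Section \ref{S:Limit}.
Section \ref{S:Aux} contains the proofs of three auxiliary lemmas, and Section \ref{S:Concl} lists what remains open.

\section{Outline of Proof}\label{S:Outline}

\subsection{The algebraic equation}
In \cite{Miu26}, the extra unknown is tied to the solution by testing with $d\bar\eta$, where $d$ is the signed distance from $\Gamma_t$.
This function tends to zero while its gradient does not, so only the normal flux remains in the weak form.
A monotonicity argument then identifies the nonlinear term.

We need the normal flux separately for each value of the density.
For a flat layer with $\rho^\e=\rho(x_3/\e)$, the analogue of $d\bar\eta$ is
\[
\Bigl(0,\,0,\,\int_0^{x_3}\bigl(b(\rho^\e)-\av b\bigr)\,dr\Bigr).
\]
For a weak solution, this field has no tangential derivatives.
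We replace it by a gradient field whose divergence is $b(\rho^\e)-\av b$.
This is the test function of Lions \cite{Lio98} minus its own limit.
It tends to zero uniformly, and only the flux $\kappa\dv u^\e-p(\rho^\e)$ remains (Proposition \ref{P:Flux}).
The algebraic equation is thus a thin-film form of Lions' effective viscous flux identity.

\subsection{Unfolding}
To use such a test function, we need elliptic, commutator, and pressure estimates up to two moving curved walls, uniformly in their distance.
We get them by straightening the shell and reflecting it about $1/\e$ times.
Reflection across a flat slip boundary is classical \cite{Ebi83}.
Here it produces functions on a fixed ball that solve a system with smooth principal coefficients and controlled errors.
Every estimate then becomes an interior one.
We test through the Piola transform so that no error involves the pressure, which at first is only integrable.

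\subsection{Monotonicity}
The algebraic equation shows that the variance of $p$ under $\vartheta$ is integrable.
This plays the role of the bound on the amplitude of oscillations in \cite{FNP01} (see also \cite{PloSok12}).
It lets us prove an exact balance law for $\av{\xi\log\xi}-\rho\log\rho$.
The dissipation in this law has a sign because $p$ is increasing, and Theorem \ref{T:Dirac} follows.

\section{Preliminaries}\label{S:Prelim}

\subsection{Notation}
Constants $c$ do not depend on $\e$ or $t$, and $\e$ is always sufficiently small.
We omit the measure in integrals and write $\int_{S_\tau}$ for $\int_0^\tau\int_{\Gamma_t}d\mathcal H^2\,dt$.
Repeated Greek indices are summed over $1,2$ and Latin ones over $1,2,3$.

Let $\mathcal B$ be the set of $b\in C^1([0,\infty))$ that are constant for large $\xi$.
Fix a smooth concave nondecreasing $T_1$ with $T_1(\xi)=\xi$ for $\xi\leq1$ and $T_1(\xi)=2$ for $\xi\geq3$.
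The functions $T_k(\xi):=kT_1(\xi/k)$ are $1$-Lipschitz and satisfy $0\leq\xi T_k'\leq T_k\leq\min\{\xi,2k\}$.
For a probability measure $\vartheta$ we put
\begin{equation}\label{E:Cov}
\Cov(b_1,b_2):=\av{b_1b_2}-\av{b_1}\av{b_2}=\frac12\iint[b_1(\xi)-b_1(\xi')][b_2(\xi)-b_2(\xi')]\,d\vartheta(\xi)\,d\vartheta(\xi').
\end{equation}

\subsection{Moving surface and moving thin domain}
Let $\Phi_t\colon\Gamma_0\to\Gamma_t$ be the flow of $V_\Gamma\nu$.
We identify functions on $\Gamma_t$ with functions on $\Gamma_0$ through $\Phi_t$.
Then $\partial^\circ$ becomes $\partial_t$, and $L^2(0,T;H^1(\Gamma_t))$ means $L^2(0,T;H^1(\Gamma_0))$.
The closure of $\Om$ is parametrized by
\[
X^\e(t,y,s):=\Phi_t(y)+(\e g_0+sg)\nu,\qquad y\in\Gamma_0,\quad0\leq s\leq\e,
\]
and $\M f=\e^{-1}\int_0^\e f\circ X^\e\,ds$.
Define $U^\e$ by $U^\e\circ X^\e=\partial_tX^\e$, so that $U^\e\cdot\nu^\e=V^\e$.

Let $(z^1,z^2)\in\mathcal U$ be a chart of $\Gamma_0$ that extends smoothly to the compact set $\overline{\mathcal U}$, and let $z^3:=s$.
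With $\partial_i=\partial/\partial z^i$, put
\[
e_i^\e:=\partial_iX^\e,\qquad G^\e_{ij}:=e_i^\e\cdot e_j^\e,\qquad J^\e:=(\det G^\e)^{1/2}.
\]
We drop the superscript for the values at $\e=s=0$.
Thus $e_\alpha=\partial_\alpha\Phi_t$, $e_3=g\nu$, $G_{\alpha3}=0$, $G_{33}=g^2$, and $J\,dz^1dz^2=g\,d\mathcal H^2$.
We regard $G$, $J$, and $A:=G^{-1}$ as functions of $(t,z)$ independent of $s\in\R$.

The map $X^\e$ is smooth in $(\e,t,y,s)$ and nondegenerate in $(y,s)$ at $\e=s=0$.
Hence all derivatives of $X^\e$, of its inverse, and of $U^\e$ are bounded uniformly in $\e$.
Each derivative of $X^\e$ differs by $O(\e)$ from its value at $\e=s=0$.

For $a=(a^1,a^2,a^3)$ and for a tangential field $\eta=\eta^\alpha e_\alpha$ on $\Gamma_t$, we define
\begin{gather*}
(\mathcal La)_{ij}:=\tfrac12\bigl(a^\alpha\partial_\alpha G_{ij}+G_{ik}\partial_ja^k+G_{jk}\partial_ia^k\bigr),\\
\bE(\eta):=D_\Gamma\eta+\frac{\eta\cdot\nabla_\Gamma g}{g}\,\nu\otimes\nu,\qquad\bE_\Gamma:=D_\Gamma(V_\Gamma\nu)+\frac{\partial^\circ g}{g}\,\nu\otimes\nu.
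\end{gather*}
Comparing the components $(\alpha,\beta)$, $(\alpha,3)$, and $(3,3)$, we find
\begin{equation}\label{E:Ecomp}
e_i\cdot\bE(\eta)e_j=\bigl(\mathcal L(\eta^1,\eta^2,0)\bigr)_{ij},\qquad e_i\cdot\bE_\Gamma e_j=\tfrac12\partial_tG_{ij}.
\end{equation}
For $v=V_\Gamma\nu+w$ with $w=w^\alpha e_\alpha$, we write
\begin{equation}\label{E:sigma}
\sigma:=\dv_\Gamma v+g^{-1}\mdv g=\tr\bigl(\bE_\Gamma+\bE(w)\bigr)=\partial_\alpha w^\alpha+\mdv\log J.
\end{equation}

\begin{lemma}\label{L:Coord}
Let $w=a^ie_i^\e\in H^1(\Om)^3$ and $u=U^\e+w$.
In the coordinates $(t,z)$, the operator $\mdu:=\partial_t+u\cdot\nabla$ becomes $\partial_t+a^i\partial_i$, and
\begin{gather}
\dv w=(J^\e)^{-1}\partial_i(J^\e a^i),\qquad\dv u=\partial_ia^i+\mdu\log J^\e,\label{E:Div}\\
\begin{aligned}
e_i^\e\cdot(Dw)e_j^\e&=(\mathcal La)_{ij}+O\bigl(\e|a|+\e|\nabla_za|+|a^3|\bigr),\\
e_i^\e\cdot(DU^\e)e_j^\e&=\tfrac12\partial_tG_{ij}+O(\e).
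\end{aligned}\label{E:Strain}
\end{gather}
The condition $w\cdot\nu^\e=0$ means that $a^3=0$ at $s=0,\e$.
It implies
\begin{equation}\label{E:a3}
\|a^3\|_{L^2(\Om)}\leq c\e\|w\|_{H^1(\Om)}.
\end{equation}
\end{lemma}

\begin{proof}
The first claim is the chain rule.
Since $\partial_je_k^\e=\partial_ke_j^\e$ and $\partial_jU^\e=\partial_te_j^\e$, we have
\[
2e_i^\e\cdot(Dw)e_j^\e=e_i^\e\cdot\partial_jw+e_j^\e\cdot\partial_iw=a^k\partial_kG^\e_{ij}+G^\e_{ik}\partial_ja^k+G^\e_{jk}\partial_ia^k
\]
and $2e_i^\e\cdot(DU^\e)e_j^\e=\partial_tG_{ij}^\e$.
This gives \eqref{E:Strain}, and taking traces gives \eqref{E:Div}.
The vectors $e_\alpha^\e$ are tangent to the walls, and \eqref{E:a3} is Poincar\'e's inequality on $(0,\e)$.
\end{proof}

The next two lemmas are proved in Section \ref{S:Aux}.
The first is a weighted variant of the uniform Korn--Poincar\'e inequalities of \cite{BFLN16,LewMul11}.
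The second is a form of the renormalization theorem of DiPerna and Lions \cite{DipLio89}.

\begin{lemma}\label{L:Korn}
For each $K>0$ there are $c,\e_1>0$ with the following property.
Let $\e\leq\e_1$, $t\in[0,T]$, and let $\varrho\geq0$ satisfy $\int_{\Om}\varrho\geq\e/K$ and $\int_{\Om}\varrho^\gamma\leq K\e$.
Then every $w\in H^1(\Om)^3$ with $w\cdot\nu^\e=0$ satisfies
\[
\|w\|_{H^1(\Om)}^2\leq c\int_{\Om}\bigl(\bS(Dw):Dw+\varrho|w|^2\bigr).
\]
\end{lemma}

\begin{lemma}\label{L:DL}
Let $v\in L^2(0,T;H^1(\Gamma_t))^3$ with $v\cdot\nu=V_\Gamma$.
Suppose that $\beta\in L^\infty(S_T)$, $\beta_0\in L^\infty(\Gamma_0)$ are nonnegative, $h\in L^1(S_T)$, and
\[
\int_{S_T}g(\beta\,\mdv\eta+h\eta)+\int_{\Gamma_0}g\beta_0\eta=0
\]
for all smooth $\eta$ vanishing near $t=T$.
Then, for $\Lambda\in C^1([0,\infty))$ and a.e.\ $\tau\in(0,T)$,
\[
\int_{\Gamma_\tau}g\Lambda(\beta)-\int_{\Gamma_0}g\Lambda(\beta_0)=\int_{S_\tau}g\bigl\{\Lambda'(\beta)h-[\beta\Lambda'(\beta)-\Lambda(\beta)]\sigma\bigr\}.
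\]
\end{lemma}

\section{Weak solution to the thin-domain problem}\label{S:Thin}
We write $w^\e:=u^\e-U^\e$, $\mdu=\partial_t+u^\e\cdot\nabla$, and
\[
\mathcal E^\e(t):=\int_{\Om}\Bigl(\frac12\rho^\e|w^\e|^2+\frac{p(\rho^\e)}{\gamma-1}\Bigr).
\]
The same expression for the initial data is denoted by $\mathcal E_0^\e$.

\begin{definition}\label{D:Thin}
A weak solution to \eqref{E:CNS} is a pair with $\rho^\e\geq0$, $u^\e,\nabla u^\e\in L^2(Q_T^\e)$, $w^\e\cdot\nu^\e=0$ on $\partial\Om$, and $\mathcal E^\e\in L^\infty(0,T)$, that has the following three properties.
Test functions are smooth on $\overline{Q_T^\e}$ and vanish near $t=T$.
First,
\begin{equation}\label{E:R}
\int_{Q_T^\e}\bigl\{b(\rho^\e)\mdu\psi+[b(\rho^\e)-\rho^\e b'(\rho^\e)]\psi\dv u^\e\bigr\}+\int_{\Omega_0^\e}b(\rho_0^\e)\psi=0
\end{equation}
for all scalar $\psi$, whenever $b\in\mathcal B$ or $b(\xi)=\xi$.
Second,
\begin{equation}\label{E:M}
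\int_{Q_T^\e}\bigl\{\rho^\e u^\e\cdot\mdu\psi+p(\rho^\e)\dv\psi-\bS(Du^\e):D\psi\bigr\}+\int_{\Omega_0^\e}\rho_0^\e u_0^\e\cdot\psi=0
\end{equation}
for all vector fields $\psi$ with $\psi\cdot\nu^\e=0$.
Third, for a.e.\ $\tau\in(0,T)$,
\begin{equation}\label{E:En}
\mathcal E^\e(\tau)+\int_{Q_\tau^\e}\bS(Du^\e):Dw^\e\leq\mathcal E_0^\e-\int_{Q_\tau^\e}\bigl\{\rho^\e w^\e\cdot\mdu U^\e+p(\rho^\e)\dv U^\e\bigr\}.
\end{equation}
\end{definition}

\begin{proposition}[\cite{FKNNS13,KNP20}]\label{P:ExThin}
If $\rho_0^\e\geq0$, $\rho_0^\e\not\equiv0$, and $\mathcal E_0^\e<\infty$, then \eqref{E:CNS} has a weak solution.
\end{proposition}

This is \cite[Theorem 2.1]{FKNNS13} for the domain moved by $U^\e$, together with the energy inequality established in \cite{KNP20}.
That inequality is written in terms of $\rho^\e|u^\e|^2$.
It takes the form \eqref{E:En} after adding the continuity equation tested with $|U^\e|^2/2$.
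The normalization $b(0)=0$ of \cite{FKNNS13} is immaterial, since constants satisfy \eqref{E:R} by the transport theorem.
Proposition \ref{P:ExThin} is not used in the proofs of Theorems \ref{T:Main} and \ref{T:Dirac}.

From now on, $(\rho^\e,u^\e)$ are weak solutions whose data satisfy \eqref{E:Data}.

\begin{proposition}\label{P:Energy}
We have
\begin{equation}\label{E:Energy}
\|\mathcal E^\e\|_{L^\infty(0,T)}+\int_0^T\|w^\e\|_{H^1(\Om)}^2\,dt\leq c\e.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{E:R} with $b(\xi)=\xi$ and \eqref{E:Data}, the total mass is constant and lies between $\e/c_0$ and $c\e$.
Also $\mathcal E_0^\e\leq c\e$.
The quadratic form
\begin{equation}\label{E:Form}
\bS(D):D=2\mu\bigl|D-\tfrac13(\tr D)I\bigr|^2+\bigl(\lambda+\tfrac23\mu\bigr)(\tr D)^2
\end{equation}
is nonnegative and $DU^\e$ is bounded, so $\bS(Du^\e):Dw^\e\geq\frac12\bS(Dw^\e):Dw^\e-c$.
Since $|\mdu U^\e|\leq c(1+|w^\e|)$, the inequality \eqref{E:En} yields
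\[
\mathcal E^\e(\tau)+\frac12\int_{Q_\tau^\e}\bS(Dw^\e):Dw^\e\leq c\e+c\int_0^\tau\mathcal E^\e\,dt.
\]
Gronwall's inequality and Lemma \ref{L:Korn} with $\varrho=\rho^\e(t)$ give \eqref{E:Energy}.
\end{proof}

\section{Unfolding in the thin direction}\label{S:Unfold}

\subsection{Definition and basic properties}
Let $\pi_\e(s):=\operatorname{dist}(s,2\e\mathbb Z)\in[0,\e]$, so that $\pi_\e'=\pm1$ a.e.
Consider a component $f$ of a tensor on $\mathcal U\times(0,\e)$, and let $k$ be the number of its indices equal to $3$.
Its \emph{unfolding} is
\[
\tilde f(z^1,z^2,s):=\pi_\e'(s)^kf\bigl(z^1,z^2,\pi_\e(s)\bigr),\qquad s\in\R.
\]
Unfolding commutes with products and contractions, and it leaves $G$ and $A$ unchanged.
If $a\in H^1$ and $a^3=0$ at $s=0,\e$, then $\tilde a$ has no jumps.
Hence $\tilde a\in H^1_{\mathrm{loc}}$, and $\partial_j\tilde a^i$ is the unfolding of $\partial_ja^i$.

Below, $O$ denotes an open ball with $\overline O\subset\mathcal U\times\R$, and $O_T:=(0,T)\times O$.
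For functions on $O$, the symbols $\nabla$ and $\dv$ are the Euclidean operators in $z$.
We abbreviate $L^q(0,T;\mathcal X(O))$ to $L^q\mathcal X$.
Multiplying a partition of unity on $\Gamma_0$ by a bump function of $s$, we obtain finitely many charts, balls $O_n$, and functions $0\leq\chi_n\in C_c^\infty(O_n)$ with $\sum_n\int_\R\chi_n\,ds=1$ on $\Gamma_0$.
Then
\begin{equation}\label{E:Part}
\int_{\Gamma_t}gF=\sum_n\int_{O_n}F\chi_nJ\qquad\text{for }F\in L^1(\Gamma_t).
\end{equation}

\begin{lemma}\label{L:Ave}
For a scalar function $f\in L^1(\Om)$ and $\chi\in C_c^1(O)$,
\begin{gather}
\int_O|\tilde f|\leq\frac c\e\int_{\Om}|f|,\qquad\Bigl|\int_O(\tilde f-\M f)\chi\Bigr|\leq c\|\chi\|_{C^1}\int_{\Om}|f|,\label{E:Ave1}\\
\Bigl|\frac1\e\int_{\Om}f-\sum_n\int_{O_n}\tilde f\chi_nJ\Bigr|\leq c\int_{\Om}|f|.\label{E:Ave2}
\end{gather}
\end{lemma}

\begin{proof}
The ball $O$ meets at most $c/\e$ slabs $k\e<s<(k+1)\e$.
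Across each slab, $\tilde f$ has mean $\M f$ and $\chi$ varies by at most $\e\|\chi\|_{C^1}$.
This proves \eqref{E:Ave1}.
Since $J^\e=J+O(\e)$, we have $|\e^{-1}\int_{\Om}f-\int_{\Gamma_t}g\M f|\leq c\int_{\Om}|f|$.
Now \eqref{E:Ave2} follows from \eqref{E:Part} and \eqref{E:Ave1}.
\end{proof}

\subsection{The unfolded equations}
Write $w^\e=a^ie_i^\e$, and let $(e^{\e,j})$ be the basis dual to $(e_j^\e)$.
We denote by $\rho_\e$, $p_\e$, $d_\e$, $a_\e^i$, $m_{\e,i}$, $\Sigma_{\e,i}^j$ the unfoldings of
\[
\rho^\e,\quad p(\rho^\e),\quad\dv u^\e,\quad a^i,\quad\rho^\e w^\e\cdot e_i^\e,\quad e_i^\e\cdot\bS(Du^\e)e^{\e,j},
\]
respectively.
We use the exponents
\[
\ell:=\frac{2\gamma}{\gamma+1}>\frac65,\qquad\frac1{q_0}:=\frac13-\frac1{2\gamma}\in\Bigl(0,\frac13\Bigr),\qquad\gamma_0:=\frac{\gamma}{q_0}=\frac\gamma3-\frac12.
\]
They satisfy $1/\ell+1/6+1/q_0=1$.
By \eqref{E:Energy}, \eqref{E:Ave1}, $H^1\subset L^6$, and H\"older's inequality, the following families are bounded:
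\begin{equation}\label{E:Bounds}
\begin{gathered}
\rho_\e\text{ in }L^\infty L^\gamma,\qquad a_\e\text{ in }L^2H^1,\qquad d_\e,\ \Sigma_\e\text{ in }L^2L^2,\\
\rho_\e a_\e,\ m_\e\text{ in }L^\infty L^\ell,\qquad\rho_\e|a_\e|^2\text{ in }L^2L^{q_0'}.
\end{gathered}
\end{equation}
Moreover $m_\e=\rho_\e Ga_\e+O(\e\rho_\e|a_\e|)$.
By \eqref{E:Strain} and \eqref{E:a3},
\begin{equation}\label{E:UStrain}
a_\e^3\to0,\qquad\bigl(e_i^\e\cdot(Dw^\e)e_j^\e\bigr)^{\sim}-(\mathcal La_\e)_{ij}\to0\qquad\text{in }L^2(O_T).
\end{equation}
We say that a family is \emph{of lower order} if it is the sum of a family bounded in $L^2H^1$ and a family tending to zero in $L^2(O_T)$.
From \eqref{E:Strain} and \eqref{E:UStrain} we get, up to terms of lower order,
\begin{equation}\label{E:Principal}
d_\e\simeq\dv a_\e,\qquad\Sigma_{\e,i}^j\simeq\mu\bigl(\partial_ia_\e^j+A^{jk}G_{il}\partial_ka_\e^l\bigr)+\lambda(\dv a_\e)\delta_i^j.
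\end{equation}

\begin{proposition}\label{P:Unfold}
If $b\in\mathcal B$ or $b(\xi)=\xi$, then
\begin{equation}\label{E:UR}
\partial_tb(\rho_\e)+\dv\bigl(b(\rho_\e)a_\e\bigr)=b(\rho_\e)\dv a_\e-\rho_\e b'(\rho_\e)d_\e\quad\text{in }\mathcal D'(O_T).
\end{equation}
For $b(\xi)=\xi$, the right-hand side is $O(\rho_\e(1+|a_\e|))$.
Also, there are $f_\e$ bounded in $L^2L^{q_0'}$ such that
\begin{equation}\label{E:UM}
\int_{O_T}\bigl\{m_\e\cdot(\partial_t+a_\e\cdot\nabla)\varphi+p_\e\dv\varphi-\Sigma_{\e,i}^j\partial_j\varphi^i+f_\e\cdot\varphi\bigr\}=0
\end{equation}
for all vector fields $\varphi$ with compact support in $O_T$ and
\begin{equation}\label{E:Class}
\varphi\in L^\infty W^{1,q_0},\qquad\partial_t\varphi\in L^2L^6,\qquad\dv\varphi\in L^\infty(O_T).
\end{equation}
\end{proposition}

\begin{proof}
Let $\varphi\in C_c^\infty((0,T)\times\mathcal U\times[0,\e])^3$ with $\varphi^3=0$ at $s=0,\e$.
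Its Piola transform $\psi:=\varphi^ie_i^\e/J^\e$ is admissible in \eqref{E:M}, and $\dv\psi\,dx=\partial_i\varphi^i\,dz$ by \eqref{E:Div}.
We subtract from \eqref{E:M} the continuity equation tested with $U^\e\cdot\psi$.
This replaces $\rho^\e u^\e\cdot\mdu\psi$ by $\rho^\e w^\e\cdot\mdu\psi-\rho^\e(\mdu U^\e)\cdot\psi$.
We obtain the identity \eqref{E:UM} on the single slab $0<s<\e$, where $f$ collects the terms in which $\varphi$ is not differentiated.
These satisfy
\[
|f|\leq c\bigl\{\rho^\e(1+|w^\e|^2)+|\nabla u^\e|\bigr\}.
\]
Since $q_0'<3/2$, the unfolding $f_\e$ is bounded in $L^2L^{q_0'}$.

Now let $\varphi\in C_c^\infty(O_T)^3$ and $R:=\operatorname{diag}(1,1,-1)$.
The third component of
\[
\hat\varphi(s):=\sum_{k\in\mathbb Z}\bigl\{\varphi(2k\e+s)+R\varphi(2k\e-s)\bigr\}
\]
vanishes at $s=0$ and $s=\e$.
The identity on the slab for $\hat\varphi$ is exactly \eqref{E:UM} for $\varphi$.
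It extends to the class \eqref{E:Class} by mollification.
In the pressure term we use dominated convergence, and in the other terms \eqref{E:Bounds}.

For \eqref{E:UR}, take $\psi=\varphi/J^\e$ with scalar $\varphi$ in \eqref{E:R}, use \eqref{E:Div}, and fold in the same way without $R$.
The formula \eqref{E:Div} also gives $|d_\e-\dv a_\e|\leq c(1+|a_\e|)$.
\end{proof}

Since $\ell'<6$, we can fix $r_0\in(1,2)$ such that $W_0^{1,r_0}(O)$ is compactly embedded in $L^{\ell'}(O)$.

\begin{lemma}\label{L:Prod}
Let $F_\e\to F$ weakly-$*$ in $L^\infty L^\ell$ with $\partial_tF_\e$ bounded in $L^2H^{-3}$, and let $Z_\e\to Z$ weakly in $L^2W_0^{1,r_0}$.
Then $\int_{O_T}F_\e Z_\e\to\int_{O_T}FZ$.
\end{lemma}

\begin{proof}
By duality, $L^\ell$ is compactly embedded in $W^{-1,r_0'}$.
The Aubin--Lions lemma \cite[Corollary 4]{Sim87} gives $F_\e\to F$ strongly in $L^2W^{-1,r_0'}$.
\end{proof}

By Proposition \ref{P:Unfold} and $L^1\subset H^{-2}$, the bound on $\partial_tF_\e$ holds for $F_\e=\rho_\e$, for $F_\e=b(\rho_\e)$ with $b\in\mathcal B$, and for $F_\e=m_\e$.

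\subsection{Test functions and the pressure estimate}
For $\beta\in L^\infty(O_T)$, let
\[
\mathcal Y[\beta]:=A\nabla\phi,\qquad\text{where}\quad\dv(A\nabla\phi)=\beta\ \text{ in }O,\quad\phi=0\ \text{ on }\partial O
\]
at each time.
Part (iii) of the next lemma takes the place of the Riesz transform commutator estimate in \cite{Lio98}.
The proof is in Section \ref{S:Aux}.

\begin{lemma}\label{L:Y}
Let $\beta\in L^\infty(O_T)$, $a\in L^2H^1$, and $h\in L^2(O_T)$ satisfy $\partial_t\beta+\dv(\beta a)=h$ in $\mathcal D'(O_T)$.
Then $Y:=\mathcal Y[\beta]$ has the following properties.
\begin{itemize}
\item[(i)] $\|Y\|_{L^\infty W^{1,q}}\leq c_q\|\beta\|_{L^\infty L^q}$ for $1<q<\infty$.
\item[(ii)] $\|\partial_tY\|_{L^2L^r}\leq c_r\bigl(\|\beta(1+|a|)\|_{L^2L^r}+\|h\|_{L^2L^{r_*}}\bigr)$ for $2\leq r\leq6$ and $1/r_*=1/r+1/3$.
\item[(iii)] For $1<r<2$ and $\chi\in C_c^\infty(O_T)$, the norm of $\chi(\partial_t+a\cdot\nabla)Y$ in $L^2W_0^{1,r}$ is bounded in terms of $r$, $\chi$, $\|\beta\|_{L^\infty}$, $\|a\|_{L^2H^1}$, and $\|h\|_{L^2}$.
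\end{itemize}
\end{lemma}

\begin{proposition}\label{P:Press}
We have $\int_{Q_T^\e}(\rho^\e)^{\gamma+\gamma_0}\leq c\e$.
\end{proposition}

\begin{proof}
Let $b:=(1+T_k)^{\gamma_0}\in\mathcal B$, $\beta:=b(\rho_\e)$, and $Y:=\mathcal Y[\beta]$.
All bounds in this proof are uniform in $k$ and $\e$.
Since $\gamma_0q_0=\gamma$, the function $\beta$ is bounded in $L^\infty L^{q_0}$.
Since $0\leq\xi b'\leq\gamma_0b$, the right-hand side $h$ of \eqref{E:UR} satisfies $|h|\leq c\beta(|\nabla a_\e|+|d_\e|)$.
We apply Lemma \ref{L:Y} with $q=q_0$ and $r=\ell'$, for which $1/r=1/q_0+1/6$ and $1/r_*=1/q_0+1/2$.
As $q_0>3$, we get
\[
\|Y\|_{L^\infty(O_T)}+\|\nabla Y\|_{L^\infty L^{q_0}}+\|\partial_tY\|_{L^2L^{\ell'}}\leq c.
\]
Take $O=O_n$ and $\omega\in C_c^\infty(0,T)$ with $0\leq\omega\leq1$ and $\int|\omega'|\leq2$.
For fixed $k$, the field $\varphi=\omega\chi_nY$ belongs to the class \eqref{E:Class} by Lemma \ref{L:Y} with $r=6$.
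Its divergence is $\omega\chi_n\beta+\omega Y\cdot\nabla\chi_n$.
By \eqref{E:Bounds} and the last display, every term of \eqref{E:UM} other than $\int\omega\chi_np_\e\beta$ is bounded.
Letting $\omega\to1$, we obtain $\int_0^T\int_{O_n}\chi_np_\e\beta\leq c$.

We now use \eqref{E:Ave2} for the integrable function $f=p(\rho^\e)b(\rho^\e)\geq0$ and absorb its right-hand side.
This gives $\int_{Q_T^\e}p(\rho^\e)b(\rho^\e)\leq c\e$, and we let $k\to\infty$.
\end{proof}

\section{Thin-film limit problem}\label{S:Limit}

\subsection{Convergence of the averaged solution}\label{SS:Conv}
For $f$ on $\Om$, let $f^\sharp(y,\varsigma):=f(X^\e(t,y,\e\varsigma))$ on $\Gamma_0\times(0,1)$.
By Proposition \ref{P:Press}, $(\rho^\e)^\sharp$ is bounded in $L^{\gamma+\gamma_0}$.
A subsequence generates a Young measure \cite{Bal89}, and we define $\vartheta_{y,t}$ as its mean over $\varsigma\in(0,1)$.
Then Theorem \ref{T:Main} (ii) holds.
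We define $\vartheta^0$ in the same way from $(\rho_0^\e)^\sharp$, which is bounded in $L^\gamma$.
Then $\av p_0\in L^1(\Gamma_0)$ and, along a further subsequence,
\begin{equation}\label{E:LimData}
\M b(\rho_0^\e)\to\av b_0,\quad\M(\rho_0^\e u_0^\e)\to m_0\quad\text{weakly in }L^\ell(\Gamma_0),\qquad\e^{-1}\mathcal E_0^\e\to\mathcal E_0
\end{equation}
for all continuous $b$ of at most linear growth.

By \eqref{E:Energy}, $(w^\e)^\sharp$ is bounded in $L^2(0,T;H^1(\Gamma_0\times(0,1)))$, and its $\varsigma$-derivative is $O(\e)$ in $L^2$.
A subsequence converges weakly to a field $w$ that is independent of $\varsigma$.
It is tangential by \eqref{E:a3}.
Thus $\M u^\e\to v:=V_\Gamma\nu+w$ weakly in $L^2(0,T;H^1(\Gamma_t))$.
In a chart we write $w=w^\alpha e_\alpha$ and, from now on, $a:=(w^1,w^2,0)$.
Functions on $S_T$ are regarded as functions on $O_T$ independent of $s$, and $\sigma$ is given by \eqref{E:sigma}.

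\begin{proposition}\label{P:Conv}
On each $O_T$, we have $b(\rho_\e)\to\av b$ weakly in $L^1$ for $b$ as in Theorem \ref{T:Main} (ii).
Moreover, weakly or weakly-$*$ in the spaces given by \eqref{E:Bounds},
\begin{equation}\label{E:Conv}
\begin{gathered}
a_\e\to a,\qquad d_\e\to\sigma,\qquad\rho_\e a_\e\to\rho a,\qquad b(\rho_\e)a_\e\to\av ba\ \text{ in }L^2L^6\ \ (b\in\mathcal B),\\
m_\e\to m:=\rho Ga,\qquad m_\e\otimes a_\e\to m\otimes a,\qquad\rho_\e a_\e\otimes a_\e\to\rho a\otimes a.
\end{gathered}
\end{equation}
Finally, $\int_{O_T}\rho_\e|a_\e-a|^2\to0$, and Theorem \ref{T:Main} (i) holds.
\end{proposition}

\begin{proof}
By \eqref{E:Ave1}, an evenly unfolded function has the same distributional limit as its average.
Together with Proposition \ref{P:Press} and $a_\e^3\to0$, this gives the limits of $b(\rho_\e)$ and $a_\e$.
The limit of $d_\e$ follows from \eqref{E:UStrain}, \eqref{E:Strain}, and \eqref{E:Ecomp}.
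Next we apply Lemma \ref{L:Prod} with $Z_\e=\chi a_\e$, $\chi\in C_c^\infty(O_T)$.
The choices $F_\e=b(\rho_\e)$ and $F_\e=\rho_\e$ give the limits of $b(\rho_\e)a_\e$, $\rho_\e a_\e$, and $m_\e$.
The choice $F_\e=m_\e$ then gives the two quadratic terms.

Since $a\in L^2L^{\ell'}$ and $|a|^2\in L^1L^{\gamma'}$, we can expand the square and conclude that $\int\rho_\e|a_\e-a|^2\to0$.
The unfolding of $|u^\e-\bar v|$ is at most $c|a_\e-a|+c\e(1+|a_\e|)$, so \eqref{E:Ave2} completes the proof of (i).
\end{proof}

\subsection{Limit weak form}

\begin{proposition}\label{P:Mom}
For all smooth tangential fields $\eta$ vanishing near $t=T$,
\begin{equation}\label{E:LM}
\int_{S_T}g\bigl\{\rho v\cdot\mdv\eta+\av p\tr\bE(\eta)-\bS(\bE_\Gamma+\bE(w)):\bE(\eta)\bigr\}+\int_{\Gamma_0}gm_0\cdot\eta=0.
\end{equation}
Moreover, for a.e.\ $\tau\in(0,T)$,
\begin{multline}\label{E:LE}
\int_{\Gamma_\tau}g\Bigl(\frac12\rho|w|^2+\frac{\av p}{\gamma-1}\Bigr)+\int_{S_\tau}g\,\bS(\bE_\Gamma+\bE(w)):\bE(w)\\
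\leq\mathcal E_0-\int_{S_\tau}g\bigl\{\rho w\cdot\mdv(V_\Gamma\nu)+\av p\tr\bE_\Gamma\bigr\}.
\end{multline}
\end{proposition}

\begin{proof}
The field $\psi:=\eta^\alpha e_\alpha^\e$ does not depend on the chart and is tangent to the walls.
We insert it into \eqref{E:M} and divide by $\e$.
The initial term converges by \eqref{E:LimData}, since $\psi=\bar\eta+O(\e)$.
By \eqref{E:Ave2} and \eqref{E:Part}, it remains to find the distributional limit of each unfolded integrand.

The unfolding of $\rho^\e u^\e\cdot\mdu\psi$ is
\[
\rho_\e(V_\Gamma\nu+a_\e^\alpha e_\alpha)\cdot(\partial_t+a_\e^\beta\partial_\beta)\eta+O\bigl(\e\rho_\e(1+|a_\e|^2)+\rho_\e(1+|a_\e|)|a_\e^3|\bigr).
\]
The error tends to zero in $L^1$, because $\int\rho_\e|a_\e^3|^2\to0$.
The main term tends to $\rho v\cdot\mdv\eta$ by \eqref{E:Conv}.
By \eqref{E:Strain} and \eqref{E:Ecomp}, the components of $D\psi$ and $DU^\e$ converge uniformly to those of $\bE(\eta)$ and $\bE_\Gamma$.
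By \eqref{E:UStrain}, the unfolded components of $Dw^\e$ converge weakly in $L^2$ to those of $\bE(w)$.
Since $p_\e\to\av p$ weakly in $L^1$, we obtain \eqref{E:LM}.

For \eqref{E:LE}, we multiply \eqref{E:En} by $\omega(\tau)/\e$ with $0\leq\omega\in C_c^\infty(0,T)$, integrate in $\tau$, and unfold.
Up to an error that vanishes in $L^1$, the unfolding of $\bS(Dw^\e):Dw^\e$ is a nonnegative quadratic form in $\mathcal La_\e$ with coefficients independent of $\e$.
Its integral is therefore weakly lower semicontinuous.
All other terms converge as above, with $U^\e$ and $V_\Gamma\nu$ in place of $\psi$ and $\eta$.
As $\omega$ is arbitrary, \eqref{E:LE} follows.
\end{proof}

\subsection{Characterization of the divergence term}
We define $\zeta$ by the third equation of \eqref{E:Lim} and set
\begin{equation}\label{E:Theta}
\Theta:=\dv_\Gamma v+\zeta=\sigma+\kappa^{-1}\bigl(p(\xi)-\av p\bigr).
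\end{equation}
The next result shows that $\Theta$ is the limit of $\dv u^\e$ in the part of the film with density $\xi$.

\begin{proposition}\label{P:Flux}
If $b$ is continuous and constant for large $\xi$, then $b(\rho_\e)d_\e\to\av{b\Theta}$ weakly in $L^2(O_T)$.
\end{proposition}

\begin{proof}
By uniform approximation we may assume $b\in\mathcal B$.
Put
\[
\beta_\e:=b(\rho_\e),\qquad\beta:=\av b,\qquad Y_\e:=\mathcal Y[\beta_\e]=A\nabla\phi_\e,\qquad Y:=\mathcal Y[\beta]=A\nabla\phi.
\]
The right-hand side of \eqref{E:UR} is bounded in $L^2(O_T)$.
By Lemma \ref{L:Y}, $Y_\e$ is bounded in $L^\infty W^{1,q}$ for every $q<\infty$, and $\partial_tY_\e$ is bounded in $L^2L^6$.
Hence $Y_\e$ is relatively compact in $C(\overline{O_T})$ by \cite[Corollary 4]{Sim87}.
Since $\mathcal Y$ is linear and bounded on $L^2(O_T)$, we conclude that $Y_\e\to Y$ uniformly and that $Y$ obeys the same bounds.

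Let $\chi\in C_c^\infty(O_T)$.
We test \eqref{E:UM} with $\varphi_\e:=\chi(Y_\e-Y)$, which lies in the class \eqref{E:Class}.
The gradient $\nabla\varphi_\e$ is bounded in $L^2(O_T)$, and
\begin{equation}\label{E:phi}
\varphi_\e\to0,\qquad\dv\varphi_\e-\chi(\beta_\e-\beta)\to0\qquad\text{uniformly}.
\end{equation}
In particular $\int f_\e\cdot\varphi_\e\to0$.

\emph{The inertial term.}
Let $Z_\e:=(\partial_t+a_\e\cdot\nabla)Y_\e$ and $Z:=(\partial_t+a\cdot\nabla)Y$.
Since $(a_\e\cdot\nabla)Y_\e=\partial_j(a_\e^jY_\e)-Y_\e\dv a_\e$, we have $Z_\e\to Z$ in distributions.
By Lemma \ref{L:Y} (iii), $\chi Z_\e\to\chi Z$ weakly in $L^2W_0^{1,r_0}$.
Now
\[
(\partial_t+a_\e\cdot\nabla)\varphi_\e=(\partial_t\chi+a_\e\cdot\nabla\chi)(Y_\e-Y)+\chi(Z_\e-Z)-\chi\bigl((a_\e-a)\cdot\nabla\bigr)Y.
\]
We multiply by $m_\e$ and integrate.
The first term tends to zero by uniform convergence, and the second by Lemma \ref{L:Prod}.
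The third tends to zero because $m_\e\otimes(a_\e-a)\to0$ weakly in $L^2L^{q_0'}$ by \eqref{E:Conv}, while $\nabla Y\in L^\infty L^{q_0}$.

\emph{The viscous term.}
If $R_\e$ is of lower order, then $\int R_\e\partial_j\varphi_\e^i\to0$.
Indeed, for the part bounded in $L^2H^1$ we integrate by parts and use \eqref{E:phi}, and for the other part we use the bound on $\nabla\varphi_\e$.
Hence we may use \eqref{E:Principal}.
Up to a uniformly small error, $G_{il}\partial_j\varphi_\e^i$ equals $\chi\partial_j\partial_l(\phi_\e-\phi)$, which is symmetric in $j$ and $l$.
Therefore
\[
\int A^{jk}G_{il}\,\partial_ka_\e^l\,\partial_j\varphi_\e^i=\int A^{jk}G_{ij}\,\partial_ka_\e^l\,\partial_l\varphi_\e^i+o(1)=\int\partial_ia_\e^l\,\partial_l\varphi_\e^i+o(1).
\]
Since $\varphi_\e$ has compact support, $\int\partial_ia_\e^j\partial_j\varphi_\e^i=\int\dv a_\e\dv\varphi_\e$.
It follows that
\[
\int\Sigma_{\e,i}^j\partial_j\varphi_\e^i=\kappa\int\dv a_\e\dv\varphi_\e+o(1)=\kappa\int d_\e\dv\varphi_\e+o(1).
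\]

We insert these results into \eqref{E:UM} and use \eqref{E:phi} to get
\[
\lim_{\e\to0}\int_{O_T}\chi(\kappa d_\e-p_\e)(\beta_\e-\beta)=0.
\]
By Proposition \ref{P:Conv}, this means that $\beta_\e d_\e\to\av b\sigma+\kappa^{-1}\Cov(b,p)=\av{b\Theta}$ in distributions.
The family $\beta_\e d_\e$ is bounded in $L^2$, so the claim follows.
\end{proof}

\begin{proposition}\label{P:Kin}
The functions $\Cov(p,p)$ and $\av{\Theta^2}$ belong to $L^1(S_T)$.
If $b\in\mathcal B$ or $b(\xi)=\xi$, then
\begin{equation}\label{E:LR}
\int_{S_T}g\bigl\{\av b\,\mdv\eta+\av{(b-\xi b')\Theta}\eta\bigr\}+\int_{\Gamma_0}g\av b_0\eta=0
\end{equation}
for all smooth scalar $\eta$ vanishing near $t=T$.
\end{proposition}

\begin{proof}
First let $b=T_k\circ p$.
Since $T_k$ is nondecreasing and $1$-Lipschitz, \eqref{E:Cov} gives $\Cov(b,b)\leq\Cov(b,p)$.
By Propositions \ref{P:Conv} and \ref{P:Flux},
\[
\int_{O_T}\Cov(b,p)=\kappa\lim_{\e\to0}\int_{O_T}\bigl(b(\rho_\e)-\av b\bigr)d_\e\leq c\Bigl(\int_{O_T}\Cov(b,b)\Bigr)^{1/2}.
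\]
Thus $\int_{O_T}\Cov(b,b)\leq c$ uniformly in $k$.
Fatou's lemma in \eqref{E:Cov} shows that $\Cov(p,p)$ is integrable, and so is $\av{\Theta^2}=\sigma^2+\kappa^{-2}\Cov(p,p)$.

For \eqref{E:LR}, take $\psi=\bar\eta$ in \eqref{E:R}, divide by $\e$, and use \eqref{E:Ave2}.
The unfolding of $\mdu\bar\eta$ is $(\partial_t+a_\e^\alpha\partial_\alpha)\eta$.
We pass to the limit by \eqref{E:LimData}, Proposition \ref{P:Conv}, and Proposition \ref{P:Flux} applied to $b-\xi b'$.
\end{proof}

\subsection{Weak solution to the limit problem}
For smooth functions, \eqref{E:LR} and \eqref{E:LM} turn into the first two equations of \eqref{E:Lim} after integration by parts, since $g\tr\bE(\eta)=\dv_\Gamma(g\eta)$.

\begin{definition}\label{D:Lim}
Let $\vartheta$ be a measurable family of probability measures with $\av p\in L^\infty(0,T;L^1(\Gamma_t))$.
Let $v=V_\Gamma\nu+w$ with a tangential $w\in L^2(0,T;H^1(\Gamma_t))^3$.
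The triple $(\vartheta,v,\zeta)$ is a weak solution to \eqref{E:Lim} with data $(\vartheta^0,m_0,\mathcal E_0)$ if \eqref{E:Theta} holds, $\av{\Theta^2}\in L^1(S_T)$, and \eqref{E:LM}, \eqref{E:LE}, \eqref{E:LR} are satisfied.
If in addition $\vartheta=\delta_\rho$ and $\vartheta^0=\delta_{\rho_0}$, then $(\rho,v)$ is a weak solution to \eqref{E:SNS} with data $(\rho_0,m_0,\mathcal E_0)$.
\end{definition}

In the latter case $\av p=p(\rho)$ and $\Theta=\sigma$ $\vartheta$-a.e., so we recover the usual notion of a finite-energy renormalized weak solution.

\begin{proof}[Proof of Theorem \ref{T:Main}]
The bound on $\av p$ follows from \eqref{E:Energy}.
Hence $(\vartheta,v,\zeta)$ is a weak solution by Propositions \ref{P:Mom} and \ref{P:Kin}.
The statements (i) and (ii) were proved in Section \ref{SS:Conv}, and (iii) follows from Proposition \ref{P:Flux} and \eqref{E:Ave1}.
\end{proof}

We measure the stratification by
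\[
H:=\av{\xi\log\xi}-\rho\log\rho,\qquad H_0:=\av{\xi\log\xi}_0-\rho_0\log\rho_0.
\]

\begin{theorem}\label{T:H}
Every weak solution to \eqref{E:Lim} with $\av p_0\in L^1(\Gamma_0)$ satisfies
\begin{equation}\label{E:H}
\int_{\Gamma_\tau}gH+\frac1\kappa\int_{S_\tau}g\Cov(\xi,p)=\int_{\Gamma_0}gH_0\qquad\text{for a.e. }\tau\in(0,T).
\end{equation}
\end{theorem}

\begin{proof}
Let $W(y,t,\xi):=\int|\xi-\xi'|\,d\vartheta_{y,t}(\xi')$.
By $|\xi-\xi'|^\gamma\leq|p(\xi)-p(\xi')|$ and Jensen's inequality,
\[
\av{W^{2\gamma}}\leq2\Cov(p,p)\leq2\kappa^2\av{\Theta^2}.
\]
Since $2\gamma>3$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{E:Dom}
\av{(1+W^{3/2})|\Theta|}\in L^1(S_T).
\end{equation}
For $\delta\in(0,1)$, let $\Lambda(x):=(x+\delta)\log(x+\delta)$ and $\Pi(x):=x\Lambda'(x)-\Lambda(x)=x-\delta\log(x+\delta)$.
Put
\[
\beta_k:=\av{T_k},\qquad L_k:=\Lambda'(T_k)-\Lambda'(\beta_k)=\log\frac{T_k+\delta}{\beta_k+\delta}.
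\]
We use \eqref{E:LR} with $\eta=\eta(t)$ and $b=\Lambda\circ T_k$, for which $b-\xi b'=\Lambda'(T_k)(T_k-\xi T_k')-\Pi(T_k)$.
From this we subtract the identity of Lemma \ref{L:DL} for $\beta=\beta_k$ and $h=\av{(T_k-\xi T_k')\Theta}$.
Since $\sigma=\av\Theta$ and $\Pi(T_k)-\Pi(\beta_k)=T_k-\beta_k-\delta L_k$, the result is
\begin{multline}\label{E:Hk}
\Bigl[\int_{\Gamma_t}g\bigl(\av{\Lambda(T_k)}-\Lambda(\beta_k)\bigr)\Bigr]_{t=0}^{t=\tau}+\int_{S_\tau}g\av{(T_k-\beta_k)\Theta}\\
=\int_{S_\tau}g\av{L_k(T_k-\xi T_k')\Theta}+\delta\int_{S_\tau}g\av{L_k\Theta},
\end{multline}
where $\vartheta^0$ is used at $t=0$.

We have $|T_k-\beta_k|\leq W$, and hence $|L_k|\leq\log(1+W/\delta)\leq(W/\delta)^{1/2}$.
By \eqref{E:Dom}, the last term of \eqref{E:Hk} is $O(\delta^{1/2})$ uniformly in $k$.

The factor $T_k-\xi T_k'$ lies in $[0,2k]$ and vanishes for $\xi\leq k$.
Let $\xi>k$, so that $T_k\geq k$.
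If $\beta_k\geq k/2$, then $|L_k|\leq2W/k$.
If $\beta_k<k/2$, then $k\leq2W$.
In both cases
\[
|L_k|(T_k-\xi T_k')\leq4\bigl(W+\delta^{-1/2}W^{3/2}\bigr)\mathbf 1_{\{\xi>k\}}.
\]
By \eqref{E:Dom}, the first term on the right of \eqref{E:Hk} tends to zero as $k\to\infty$.
For the same reason, $\av{(T_k-\beta_k)\Theta}$ converges in $L^1(S_T)$ to $\av{(\xi-\rho)\Theta}=\kappa^{-1}\Cov(\xi,p)$.

Finally, $|\Lambda(x)|\leq c(1+x^\gamma)$ uniformly in $\delta$, so dominated convergence applies to the bracket in \eqref{E:Hk}.
We let $k\to\infty$ and then $\delta\to0$ along a sequence to obtain \eqref{E:H}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Dirac}]
The function $\xi\log\xi$ is strictly convex and $p$ is strictly increasing.
Hence $H$ and $\Cov(\xi,p)$ are nonnegative, and each vanishes exactly where $\vartheta$ is a Dirac mass.
The same holds for $H_0$ and $\vartheta^0$.
By \eqref{E:H}, (b) is therefore equivalent to $\vartheta^0=\delta_{\rho_0}$ a.e.

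A mean of probability measures equals $\delta_\rho$ if and only if almost all of them do.
Thus (b) says that the Young measure of $(\rho^\e)^\sharp$ is $\delta_\rho$, that is, $(\rho^\e)^\sharp\to\rho$ in measure.
By Proposition \ref{P:Press} and $\gamma+\gamma_0=\frac43\gamma-\frac12$, this is equivalent to (c).
In the same way, $\vartheta^0=\delta_{\rho_0}$ is equivalent to (a).
The last assertion follows from Theorem \ref{T:Main} and Definition \ref{D:Lim}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Exist}]
The data $\rho_0^\e:=\bar\rho_0$ and $u_0^\e:=U^\e+\bar w_0$ satisfy \eqref{E:Data} and (a).
The limits $m_0$ and $\mathcal E_0$ in \eqref{E:LimData} are the stated ones.
We apply Proposition \ref{P:ExThin} and Theorems \ref{T:Main} and \ref{T:Dirac}.
\end{proof}

\subsection{Failure of the classical limit for stratified data}

\begin{proposition}\label{P:Example}
Let $\Gamma_t=\Gamma$ be at rest, $g_0=0$, and $g_1=1$.
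Take a smooth nonconstant $B\colon\Gamma\to(0,1)$ and the data
\[
\rho_0^\e(y+r\nu)=1+B(y)\cos(\pi r/\e),\qquad u_0^\e=0,
\]
whose averages are $(1,0)$.
The only weak solution to \eqref{E:SNS} with $\rho_0=1$, $m_0=0$, and energy \eqref{E:E0} is $(\rho,v)=(1,0)$.
However, every limit given by Theorem \ref{T:Main} has $v\not\equiv0$.
\end{proposition}

\begin{proof}
Here $\bE_\Gamma=0$.
For a solution to \eqref{E:SNS} with these data, \eqref{E:LR} and \eqref{E:LE} give
\[
\int_\Gamma\rho=|\Gamma|,\qquad\int_\Gamma\Bigl(\frac{\gamma-1}{2}\rho|v|^2+\rho^\gamma\Bigr)\leq|\Gamma|.
\]
Jensen's inequality forces $\rho=1$ and $v=0$.

For a limit of the thin-domain solutions, $\av p_0=\int_0^1(1+B\cos\pi\varsigma)^\gamma\,d\varsigma$ and $(\gamma-1)\mathcal E_0=\int_\Gamma\av p_0$.
The function $\av p_0$ is strictly increasing in $B$, so it is not constant on $\Gamma$.
Suppose that $v\equiv0$.
Then $\av p$ depends only on $t$ by \eqref{E:LM}, and $\av p\leq|\Gamma|^{-1}\int_\Gamma\av p_0$ by \eqref{E:LE}.
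Let $b=T_k\circ p$ with $k\geq2^\gamma$, so that $\av b\leq\av p$ and $\av b_0=\av p_0$.
By \eqref{E:LR}, $\av b$ belongs to $W^{1,1}(0,T;L^1(\Gamma))$ and has the initial value $\av b_0$.
Letting $t\to0$, we see that $\av p_0$ nowhere exceeds its mean.
This is impossible for a nonconstant function.
\end{proof}

\section{Proofs of auxiliary results}\label{S:Aux}

\subsection{Uniform Korn--Poincar\'e inequality}

\begin{proof}[Proof of Lemma \ref{L:Korn}]
Regard $s$ as a function on $\Om$ and let $N:=\nabla s/|\nabla s|$.
Its derivatives are bounded uniformly, and $\nu^\e=\pm N$ on the two walls.
For smooth $w$ tangent to the walls, integration by parts gives
\begin{align*}
\int_{\Om}\bigl\{\nabla w:(\nabla w)^{\mathrm T}-(\dv w)^2\bigr\}
&=\int_{\partial\Om}[(w\cdot\nabla)w]\cdot\nu^\e
=-\int_{\partial\Om}[w\cdot(w\cdot\nabla)N]\,N\cdot\nu^\e\\
&=-\int_{\Om}\dv\bigl([w\cdot(w\cdot\nabla)N]N\bigr).
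\end{align*}
The last integral is at most $c\int|w|(|w|+|\nabla w|)$ in absolute value.
Since $\mu+\lambda>0$, Young's inequality and density yield
\begin{equation}\label{E:Garding}
\frac\mu2\|\nabla w\|_{L^2(\Om)}^2\leq\int_{\Om}\bS(Dw):Dw+c\|w\|_{L^2(\Om)}^2
\end{equation}
for all $w\in H^1(\Om)^3$ with $w\cdot\nu^\e=0$.

It remains to bound the $L^2$-norm.
If this fails, there are $\e_k\to0$, $t_k\to t_*$, and admissible $\varrho_k$, $w_k$ on $\Omega_{t_k}^{\e_k}$ with
\[
\frac1{\e_k}\int|w_k|^2=1,\qquad\frac1{\e_k}\int\bigl(\bS(Dw_k):Dw_k+\varrho_k|w_k|^2\bigr)\to0.
\]
By \eqref{E:Garding}, $w_k^\sharp$ is bounded in $H^1(\Gamma_0\times(0,1))$, and its $\varsigma$-derivative tends to zero.
Along a subsequence it converges to some $w$, weakly in $H^1$ and strongly in $L^{2\gamma'}$, because $2\gamma'<6$.
The limit is nonzero and independent of $\varsigma$, and it is tangent to $\Gamma_{t_*}$ by \eqref{E:a3}.
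We may also assume that $\varrho_k^\sharp\to\varrho$ weakly in $L^\gamma$, where $\varrho\geq0$ and $\int\varrho>0$.
Then $\int\varrho|w|^2=0$, so $w$ vanishes on a subset of $\Gamma_{t_*}$ of positive area.

By \eqref{E:Form}, the trace-free part of $(Dw_k)^\sharp$ tends to zero in $L^2$.
Passing to the limit in the tangential components, we find that $D_\Gamma w$ is a scalar multiple of $P$.
In isothermal coordinates on $\Gamma_{t_*}$, this is the Cauchy--Riemann system for $w^1+\mathrm iw^2$.
By Weyl's lemma this function is holomorphic.
Since $\Gamma_{t_*}$ is connected and $w\not\equiv0$, the zeros of $w$ are isolated, which is a contradiction.
\end{proof}

\subsection{Renormalization on the moving surface}

\begin{proof}[Proof of Lemma \ref{L:DL}]
In a chart, we take $\eta=\varphi/J$ and use \eqref{E:sigma} to get
\[
\partial_t\beta+w^\alpha\partial_\alpha\beta=F:=h-\beta\sigma\in L^1,
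\]
where $w^\alpha\partial_\alpha\beta$ means $\partial_\alpha(\beta w^\alpha)-\beta\partial_\alpha w^\alpha$.
If we set $(\beta,w,F):=(\beta_0,0,0)$ for $t<0$, this equation holds in distributions for all $t<T$.
Let $\beta^\delta$ be a mollification of $\beta$ in space.
By the commutator lemma \cite[Lemma II.1]{DipLio89}, $w^\alpha\partial_\alpha\beta^\delta-(w^\alpha\partial_\alpha\beta)^\delta\to0$ in $L^1_{\mathrm{loc}}$.
We multiply the mollified equation by $\Lambda'(\beta^\delta)$ and let $\delta\to0$.
This gives $\partial_t\Lambda(\beta)+w^\alpha\partial_\alpha\Lambda(\beta)=\Lambda'(\beta)F$.
Reversing the first step and using a partition of unity, we see that the hypothesis holds for $\Lambda(\beta)$, $\Lambda(\beta_0)$, and the source $\Lambda'(\beta)F+\Lambda(\beta)\sigma$.
The claim follows by taking $\eta=\eta(t)$.
\end{proof}

\subsection{Estimates for the test functions}

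\begin{proof}[Proof of Lemma \ref{L:Y}]
The matrix $A$ is smooth and positive definite on $\overline{O_T}$.
By the $L^q$ theory of the Dirichlet problem in a ball, $\dv(A(t)\nabla\,\cdot\,)$ is an isomorphism from $W^{2,q}\cap W_0^{1,q}$ onto $L^q$, and from $W_0^{1,q}$ onto $W^{-1,q}$, for $1<q<\infty$.
These operators, and hence their inverses, depend smoothly on $t\in[0,T]$.
The first isomorphism gives (i).
Since $L^{r_*}\subset W^{-1,r}$, the equation for $\beta$ bounds its norm in $H^1(0,T;W^{-1,r})$ by the right-hand side of (ii).
The second isomorphism then bounds $\phi$ in $H^1(0,T;W_0^{1,r})$, which proves (ii).

For (iii), let $Z:=(\partial_t+a\cdot\nabla)Y$ and $N:=GZ$.
Both are bounded in $L^2L^2$ by (i) and (ii).
Since $GY=\nabla\phi$,
\[
N=(\partial_t+a\cdot\nabla)\nabla\phi-R,\qquad R:=[(\partial_t+a\cdot\nabla)G]Y,
\]
and $R$ is bounded in $L^2W^{1,r}$.
Using $\dv Y=\beta$, we find in the sense of distributions
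\begin{align*}
\dv Z&=\partial_t\beta+\dv(\beta a)-\beta\dv a+\partial_ia^j\partial_jY^i=h-\beta\dv a+\partial_ia^j\partial_jY^i,\\
\partial_kN_i-\partial_iN_k&=\partial_ka^j\partial_j\partial_i\phi-\partial_ia^j\partial_j\partial_k\phi-\partial_kR_i+\partial_iR_k.
\end{align*}
The product rules used here hold for smooth $a$ and $\phi$, and they extend to $a\in H^1$ and $\phi\in H^2$ by density.
Both right-hand sides are bounded in $L^2L^r$, because $r<2$ and $\nabla^2\phi$ is bounded in $L^\infty L^q$ for every $q<\infty$.
Since $Z=AN$,
\[
\partial_j(A^{jk}\partial_kN_i)=\partial_i\dv Z+\partial_j\bigl\{A^{jk}(\partial_kN_i-\partial_iN_k)-(\partial_iA^{jk})N_k\bigr\}.
\]
The right-hand side is bounded in $L^2W^{-1,r}$.
Interior regularity for this elliptic equation with smooth coefficients, applied at a.e.\ time, bounds $\chi N$ in $L^2W_0^{1,r}$.
The same bound follows for $\chi Z=\chi AN$.
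\end{proof}

\section{Conclusion}\label{S:Concl}
For $\gamma>3/2$, the bounds \eqref{E:Data} on mass and energy suffice for the thin-film limit of \eqref{E:CNS} on any finite time interval.
The limit solves \eqref{E:Lim}, in which the normal strain rate is fixed by an algebraic balance of normal stresses.
It consists of a single layer, governed by \eqref{E:SNS}, exactly when the initial densities converge strongly.

The convergence holds along subsequences and without a rate, and we do not prove uniqueness for the limit problem.
The measure $\vartheta$ records the proportions of the layers but not their order, and whether that order is preserved in the limit is left open.

\end{document}
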